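\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\DeclareMathOperator\id{Id}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Exp{Exp}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tl}{\triangleleft}
\newcommand{\bx}[1]{*+[F]{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\title[Pre-Lie algebras from grafting rules]{Pre-Lie algebras from general grafting rules on decorated rooted trees}
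\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study grafting products on decorated rooted trees in which a linear map $\Phi$ transforms the whole grafted tree, shape included, together with the new edge and the vertex that receives it. We prove that such a product is pre-Lie if, and only if, its commutator is a Lie bracket, if, and only if, $\Phi$ satisfies a weak commutation relation and a cocycle relation. Foissy's tree-compatibility criterion is the case where the grafted tree is not modified. We then prove that the resulting pre-Lie algebra is free if, and only if, $\Phi$ is injective. This sharpens the known result already for Foissy's products, where freeness was established for bijective maps. When the spaces of decorations are finite-dimensional, we parametrize all the rules that give a free algebra. As applications, we show that the truncated transposes of the map used for stochastic PDEs give free pre-Lie algebras, and that the algebra with noise is not free, even as a Lie algebra.
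\end{abstract}

\maketitle

\section*{Introduction}

Pre-Lie algebras go back to Vinberg~\cite{Vinberg} and Gerstenhaber~\cite{Gerstenhaber}. Their product $\tl$ is required to make $x\tl(y\tl z)-(x\tl y)\tl z$ symmetric in $x$ and $y$. This implies the Jacobi identity for the commutator, and is in general much stronger. By a theorem of Chapoton and Livernet~\cite{CL}, free pre-Lie algebras are spanned by rooted trees, and $x\tl y$ is the sum of the graftings of $x$ on the vertices of $y$. If the edges are decorated by a vector space $D_E$, there is one product $\tl_a$ for each $a\in D_E$, depending linearly on $a$, and
\begin{equation}\label{multi}
x\tl_a(y\tl_{a'}z)-(x\tl_a y)\tl_{a'}z=y\tl_{a'}(x\tl_a z)-(y\tl_{a'}x)\tl_a z.
\end{equation}
A space with such products is called a multiple pre-Lie algebra. The free one on a space $D_V$ is the space $\calT$ of rooted trees with vertices decorated by $D_V$ and edges decorated by $D_E$, see~\cite{FoissyTyped}.

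The renormalization of stochastic PDEs~\cite{BCCH,BHZ} uses other products on $\calT$, where a grafting changes the decorations of the new edge and of its source. Bruned and Manchon~\cite[Theorem 2.7]{BM} proved that, without noise, this algebra is isomorphic to the free one. Foissy~\cite{Foissy} replaced this particular change of decorations by an arbitrary endomorphism $\phi$ of $D_E\otimes D_V$. His main theorem~\cite[Theorem 3.3]{Foissy} states that \eqref{multi} holds if, and only if, $\phi$ is \emph{tree-compatible}, which means that $\phi_{13}$ and $\phi_{23}$ commute on $D_E\otimes D_E\otimes D_V$. He also shows that the trees with one vertex are free generators exactly when $\phi$ is bijective~\cite[Corollary 3.7]{Foissy}, and that the pre-Lie algebra $\g=D_E\otimes\calT$ of planted trees is then free~\cite[Appendix]{Foissy}.

These results leave two questions open. The first is what happens when the grafting also acts on the tree which is grafted. The simplest instance is given by an endomorphism $\psi$ of $D_V\otimes D_E\otimes D_V$, acting on the new edge and on both of its ends. If we write symbolically $\psi(c\otimes a\otimes b)=\sum_i\psi^i_t(c)\otimes\psi^i_E(a)\otimes\psi^i_s(b)$, then
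\[
\vcenter{\xymatrix{\bx{b_1}}}\ \tl_a\
\vcenter{\xymatrix{\bx{b_3}\ar@{-}[d]|{a_1}\\ \bx{b_2}}}
=\sum_i\left(
\vcenter{\xymatrix{\bx{\psi^i_t(b_1)}\ar@{-}[d]|{\psi^i_E(a)}\\ \bx{\psi^i_s(b_3)}\ar@{-}[d]|{a_1}\\ \bx{b_2}}}
+
\vcenter{\xymatrix{\bx{\psi^i_t(b_1)}\ar@{-}[rd]|{\psi^i_E(a)}&\bx{b_3}\ar@{-}[d]|{a_1}\\ &\bx{\psi^i_s(b_2)}}}
\right).
\]
The second question is whether the algebra can be free, on other generators, when $\phi$ is not bijective.

We answer both questions for a \emph{grafting rule}, by which we mean any endomorphism $\Phi$ of $\g\otimes D_V$ preserving the number of vertices. Such a rule may change all the decorations of the grafted tree, and also its shape. We obtain the following results, where only the third one restricts the dimensions.
\begin{enumerate}
\item The products associated to $\Phi$ satisfy \eqref{multi} if, and only if, the commutator on $\g$ satisfies the Jacobi identity, if, and only if, $\Phi$ satisfies a symmetrized commutation relation and a cocycle relation (Theorem~\ref{main}). For a map $\psi$ as above, this reduces to two commutation relations, one for each rooted tree with three vertices (Theorem~\ref{edge}). For $\psi=\id\otimes\phi$, we recover Foissy's theorem.
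\item When these conditions hold, $\calT$ is a free multiple pre-Lie algebra if, and only if, $\g$ is a free pre-Lie algebra, if, and only if, $\Phi$ is \emph{injective} (Theorem~\ref{free}). For Foissy's products, this is also equivalent to the freeness of the Lie algebra $\g$ (Corollary~\ref{liefree}).
\item If $D_E$ and $D_V$ are finite-dimensional, the rules giving a free algebra can be built degree by degree without obstruction, and we compute the number of parameters in each degree (Theorem~\ref{param}). There are infinitely many parameters even without decorations, a case where the construction of~\cite{Foissy} only rescales the usual product.
\end{enumerate}

Several freeness theorems for pre-Lie algebras are known: Livernet's rigidity theorem~\cite{Livernet}, which requires a compatible coproduct; the theorem of Dotsenko and Foissy~\cite{DF} on enriched trees, which starts from a free module over a monoid; and the theorem of Dotsenko and Umirbaev~\cite{DU} that subalgebras of free pre-Lie algebras are free. We discuss the last one in Section~\ref{spde}. Our proof uses the freeness of free pre-Lie algebras as Lie algebras~\cite{Chapoton,Foissy2002}, and it borrows from Chapoton~\cite{Chapoton} the extraction of a Koszul differential from the Chevalley--Eilenberg differential. In our situation the Koszul complex need not be exact. We show that the coefficients of an injective rule generate a commutative ring, that the obstruction to freeness is torsion over this ring, and that it lies in a module without torsion.

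Section~\ref{s1} defines the products, and Section~\ref{s2} gives the criterion for the pre-Lie relation. Section~\ref{s3} deals with freeness and with the parametrization. Section~\ref{s4} contains examples, including those coming from stochastic PDEs.

\begin{notation}
The ground field $\K$ has characteristic zero. The spaces $D_E$ and $D_V$ are nonzero, and may have any dimension unless we say otherwise. The symmetric algebra of $\g$ is written $S(\g)$, and the enveloping algebra of a Lie algebra $\mathfrak l$ is written $U(\mathfrak l)$.
\end{notation}

\section{Construction}\label{s1}

\subsection{Decorated trees and derivations}

An edge $e$ of a rooted tree $T$ goes from its source $s(e)$, which is the end closer to the root, to its target $t(e)$. We put
\[
D(T)=\bigotimes_{e\in E(T)}D_E\otimes\bigotimes_{v\in V(T)}D_V,
\qquad
\calT=\calT(D_E,D_V)=\bigoplus_T D(T)_{\Aut(T)}.
\]
The sum is over isomorphism classes of rooted trees, and we take coinvariants so that isomorphic decorated trees are equal. The \emph{degree} of a tree is its number of vertices, and $\calT_n$ is the component of degree $n$. Thus $\calT_1=D_V$. The space of planted trees is $\g=D_E\otimes\calT$, graded by $\g_n=D_E\otimes\calT_n$.

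For $g=a\otimes x\in\g$ and $y\in\calT$, the Butcher product $g\cdot y$ is obtained by attaching $x$ to the root of $y$ with a new edge decorated by $a$. The operators $y\mapsto g\cdot y$ commute, and the decomposition of a tree at its root gives an isomorphism of $S(\g)$-modules
\[
S(\g)\otimes D_V\longrightarrow\calT,\qquad P\otimes b\longmapsto P\cdot b.
\]
We identify these two spaces. The elements of $\calT^{(k)}=S^k(\g)\otimes D_V$ are said to have \emph{fertility} $k$: their root has $k$ children. In particular, $\calT^{(1)}=\g\otimes D_V$. We put $\calT^{(-1)}=0$.

\begin{definition}
For $\delta\in\End(\calT)$, let $\overline\delta=\id_{D_E}\otimes\delta\in\End(\g)$. We call $\delta$ a \emph{derivation} if $\delta(u\cdot y)=\overline\delta(u)\cdot y+u\cdot\delta(y)$ for all $u\in\g$ and $y\in\calT$.
\end{definition}

\begin{lemma}\label{der}
Any linear map $D_V\to\calT$ extends to a unique derivation. The commutator of two derivations is a derivation.
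\end{lemma}

\begin{proof}
A map $\delta$ is a derivation if, and only if,
\begin{equation}\label{leibniz}
\delta(u_1\cdots u_k\cdot b)=u_1\cdots u_k\cdot\delta(b)+\sum_{i=1}^k u_1\cdots\overline\delta(u_i)\cdots u_k\cdot b
\end{equation}
for all $u_1,\ldots,u_k\in\g$ and $b\in D_V$. The right side is multilinear and symmetric in the $u_i$, so this defines $\delta$ by induction on the degree. In $\delta\delta'(u\cdot y)-\delta'\delta(u\cdot y)$, the mixed terms cancel, which gives the second point.
\end{proof}

\subsection{Grafting rules}

\begin{definition}
A \emph{grafting rule} is an endomorphism $\Phi=\bigoplus_{n\geq1}\Phi_n$ of $\g\otimes D_V$, with $\Phi_n\in\End(\g_n\otimes D_V)$. For $g\in\g$, let $L_g$ be the derivation such that $L_g(b)=\Phi(g\otimes b)\in\calT^{(1)}$ for all $b\in D_V$. For $a\in D_E$, $x,y\in\calT$ and $g,h\in\g$, we put
\[
x\tl^\Phi_a y=L_{a\otimes x}(y),\qquad
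g\tl^\Phi h=\overline L_g(h),\qquad
[g,h]=g\tl^\Phi h-h\tl^\Phi g.
\]
\end{definition}

Concretely, $L_g(y)$ is a sum over the vertices $v$ of $y$. If $v$ is decorated by $b$ and $\Phi(g\otimes b)=\sum_i g^i\otimes b^i$, we replace $b$ by $b^i$, attach $g^i$ to $v$, and sum over $i$. For $\Phi=\id$ this is the usual grafting, for which the derivation property is classical; see for instance~\cite{Saidi}. All these products are homogeneous for the degree.

\begin{notation}
We write $L_g=\mu_g+\nu_g$, according to the two parts of \eqref{leibniz}:
\[
\mu_g(P\cdot b)=P\cdot\Phi(g\otimes b),\qquad
\nu_g(u_1\cdots u_k\cdot b)=\sum_{i=1}^k u_1\cdots(g\tl^\Phi u_i)\cdots u_k\cdot b.
\]
The map $\mu_g$ raises the fertility by one. The map $\nu_g$ preserves the fertility and does not act on the decoration of the root.
\end{notation}

\begin{lemma}\label{gen}
If $\Phi_1,\ldots,\Phi_{n-1}$ are surjective and $2\leq j\leq n$, then every element of $\calT_j$ is a sum of products $L_g(y)$.
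\end{lemma}

\begin{proof}
An element of degree $j$ and fertility $k\geq1$ is a sum of terms
\[
P\cdot\Phi(g\otimes b)=L_g(P\cdot b)-\nu_g(P\cdot b),\qquad P\in S^{k-1}(\g),
\]
all of degree $j$. The last term has fertility $k-1$, and it vanishes if $k=1$. We conclude by induction on $k$.
\end{proof}

\begin{definition}
Let $\psi\in\End(D_V\otimes D_E\otimes D_V)$. The associated \emph{edge rule} is defined as follows: if $\psi(c\otimes a\otimes b)=\sum_i c^i\otimes a^i\otimes b^i$ and $P\in S(\g)$, then
\[
\Phi\big((a\otimes P\cdot c)\otimes b\big)=\sum_i(a^i\otimes P\cdot c^i)\otimes b^i.
\]
For an edge $e$ of a tree $T$, we denote by $\psi_e$ the endomorphism of $D(T)$ which applies $\psi$ to the decorations of $t(e)$, $e$ and $s(e)$.
\end{definition}

For an edge rule, each term of a product is obtained by grafting as usual and then applying $\psi_e$, where $e$ is the new edge. When $\psi=\id_{D_V}\otimes\phi$, we obtain the products $\tl^\phi$ of~\cite{Foissy}.

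\section{Pre-Lie structures associated to a grafting rule}\label{s2}

\subsection{The general criterion}

\begin{notation}
The endomorphisms $\Phi_{13}$ and $\Phi_{23}$ of $\g\otimes\g\otimes D_V$ apply $\Phi$ to the indicated factors. We denote by $m:\g\otimes\g\to S^2(\g)$ the product. If $p\neq q$, then $m$ is injective on $\g_p\otimes\g_q$.
\end{notation}

\begin{theorem}\label{main}
For any grafting rule $\Phi$, the following conditions are equivalent.
\begin{enumerate}
\item $(\calT,\tl^\Phi)$ is a multiple pre-Lie algebra.
\item $(\g,\tl^\Phi)$ is a pre-Lie algebra.
\item The bracket $[-,-]$ of $\g$ satisfies the Jacobi identity.
\item For all $g,h\in\g$ and $b\in D_V$,
\begin{gather}
(m\otimes\id)\circ(\Phi_{13}\circ\Phi_{23}-\Phi_{23}\circ\Phi_{13})(g\otimes h\otimes b)=0,\tag{M}\label{M}\\
\Phi([g,h]\otimes b)=(\overline L_g\otimes\id)\circ\Phi(h\otimes b)-(\overline L_h\otimes\id)\circ\Phi(g\otimes b).\tag{C}\label{C}
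\end{gather}
\end{enumerate}
If they hold, we call $\Phi$ a \emph{pre-Lie rule}.
\end{theorem}

\begin{proof}
Put $\Omega(g,h)=L_gL_h-L_hL_g-L_{[g,h]}$. By Lemma~\ref{der}, this is a derivation.

$1\Longleftrightarrow2$. For $g=a\otimes x$ and $h=a'\otimes y$, relation \eqref{multi} reads $\Omega(g,h)(z)=0$. The pre-Lie relation of $\g$ reads $\id_{D_E}\otimes\Omega(g,h)=0$.

$1\Longleftrightarrow4$. A derivation is zero if, and only if, it vanishes on $D_V$. As $\nu_g$ and $\nu_h$ vanish on $D_V$,
\begin{equation}\label{omega}
\Omega(g,h)(b)=\underbrace{(\mu_g\mu_h-\mu_h\mu_g)(b)}_{\in\calT^{(2)}}
+\underbrace{(\nu_g\mu_h-\nu_h\mu_g-\mu_{[g,h]})(b)}_{\in\calT^{(1)}}.
\end{equation}
The first term is the left side of \eqref{M}. The second is the difference between the two sides of \eqref{C}.

$2\Longrightarrow3$. Expanding the brackets, we find
\begin{equation}\label{jacobi}
\begin{split}
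&[g,[h,u]]+[h,[u,g]]+[u,[g,h]]\\
&\qquad=\overline{\Omega(g,h)}(u)+\overline{\Omega(h,u)}(g)+\overline{\Omega(u,g)}(h).
\end{split}
\end{equation}

$3\Longrightarrow2$. Fix $g$ and $h$, and choose $N\geq3$ such that both belong to $D_E\otimes\bigoplus_{k\leq N-3}\calT^{(k)}$. Each map $\Omega(-,-)$ sends $\calT^{(k)}$ into $\calT^{(k)}\oplus\calT^{(k+1)}\oplus\calT^{(k+2)}$. Take $u=a\otimes y$ in \eqref{jacobi}, with $a\neq0$ and $y$ of fertility at least $N$. On the right side, the first term involves only fertilities at least $N$, and the two others only fertilities smaller than $N$. Hence $\Omega(g,h)(y)=0$. Now fix a nonzero $y\in\calT^{(N)}$. For any $u'\in\g$,
\[
0=\Omega(g,h)(u'\cdot y)=\overline{\Omega(g,h)}(u')\cdot y.
\]
As $\calT$ is a free module over the integral domain $S(\g)$, we get $\overline{\Omega(g,h)}=0$.
\end{proof}

\begin{remark}
In a basis of $\g$, the rule $\Phi$ is a matrix with entries in $\End(D_V)$. Up to transposition, \eqref{M} says that it is a Manin matrix in the sense of~\cite{CFR}. Relation \eqref{C} is a cocycle relation. For $g\in\g_p$ and $h\in\g_q$, it is a linear equation on $\Phi_{p+q}$ whose coefficients and right side depend only on $\Phi_p$ and $\Phi_q$.
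\end{remark}

\subsection{The case of edge rules}

We denote by $\ell_n$ the ladder with $n$ vertices, and by $c_3$ the tree made of a root and two leaves.

\begin{theorem}\label{edge}
The edge rule associated to $\psi$ is a pre-Lie rule if, and only if, for $T=c_3$ and for $T=\ell_3$,
\[
\psi_e\circ\psi_{e'}=\psi_{e'}\circ\psi_e\quad\text{on }D(T),\qquad\text{where }E(T)=\{e,e'\}.
\]
More precisely, \eqref{M} is equivalent to the relation for $c_3$, and \eqref{C} to the relation for $\ell_3$.
\end{theorem}

\begin{proof}
Up to the order of the factors, $\g\otimes\g\otimes D_V=S(\g)\otimes S(\g)\otimes D(c_3)$, and the commutator of $\Phi_{13}$ and $\Phi_{23}$ is $\id\otimes\id\otimes(\psi_e\psi_{e'}-\psi_{e'}\psi_e)$. So the relation for $c_3$ implies \eqref{M}. Conversely, \eqref{M} implies that this commutator vanishes on the stable subspace $\g_1\otimes\g_2\otimes D_V=\K\otimes\g_1\otimes D(c_3)$, as $m$ is injective on $\g_1\otimes\g_2$. This gives the relation for $c_3$.

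Relation \eqref{C} means that $\gamma(g,h,b)=\gamma(h,g,b)$, where
\[
\gamma(g,h,b)=(\overline L_g\otimes\id)\circ\Phi(h\otimes b)-\Phi\big((g\tl^\Phi h)\otimes b\big)\in\calT^{(1)}.
\]
Let $g=a\otimes x$ and $h=a'\otimes y$, where $x$ and $y$ are decorated trees. Let $e'$ be the edge at the root of $h\cdot b$. For a vertex $v$ of $y$, let $X_v$ be obtained from $h\cdot b$ by attaching $x$ to $v$ with an edge $e$ decorated by $a$. Then
\[
\gamma(g,h,b)=\sum_v(\psi_e\psi_{e'}-\psi_{e'}\psi_e)(X_v).
\]
If $v\neq t(e')$, the edges $e$ and $e'$ have no common vertex, and the term is zero. If $v=t(e')$, they form a copy of $\ell_3$. So the relation for $\ell_3$ gives $\gamma=0$, hence \eqref{C}.

Conversely, assume \eqref{C}, and take $x$ with two vertices and $y$ with one vertex. Then $\gamma(g,h,b)$ lies in the component of $\ell_4$. The element $\gamma(h,g,b)$ lies in the component of another tree, obtained by adding a root under $c_3$. Hence both are zero. As $\ell_4$ has no nontrivial automorphism, $\id\otimes\id\otimes(\psi_e\psi_{e'}-\psi_{e'}\psi_e)$ vanishes on $D(\ell_4)=D_V\otimes D_E\otimes D(\ell_3)$. This is the relation for $\ell_3$.
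\end{proof}

If $\psi=\id\otimes\phi$, the relation for $\ell_3$ always holds, and the relation for $c_3$ is the tree-compatibility of $\phi$. We obtain~\cite[Theorem 3.3]{Foissy}, with one more equivalent condition:

\begin{corollary}
A map $\phi\in\End(D_E\otimes D_V)$ is tree-compatible if, and only if, $(\calT,\tl^\phi)$ is a multiple pre-Lie algebra, if, and only if, the commutator of $\tl^\phi$ is a Lie bracket on $\g$.
\end{corollary}

\begin{example}
For the products $\tl^\phi$, the proof in~\cite{Foissy} shows that it is enough to test \eqref{multi} on trees with one vertex. This fails for edge rules. Take $D_E=\K$ and $D_V=\K p\oplus\K q\oplus Y$, and let $A,B\in\End(Y)$ with $AB\neq BA$. Put
\[
\psi(p\otimes y)=p\otimes Ay+q\otimes By\qquad(y\in Y),
\]
and let $\psi$ vanish on the eight other summands of $D_V\otimes D_V$. On $D(\ell_3)$, both compositions are zero, so \eqref{C} holds. For $g\in\g_1$, the map $\mu_g$ is a scalar multiple of $\mu_p$. By \eqref{omega}, $\Omega(g,h)=0$ for all $g,h\in\g_1$. However, on $D(c_3)$, the commutator sends $p\otimes p\otimes y$ to $(p\otimes q-q\otimes p)\otimes(AB-BA)y$. So this is not a pre-Lie rule.
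\end{example}

\section{Freeness}\label{s3}

\subsection{Statement}

We shall use the following published results.
\begin{itemize}
\item[(F1)] The free multiple pre-Lie algebra on a space $G$ is $F=(\calT(D_E,G),\tl^{\id})$ \cite[Corollary 2.7]{FoissyTyped}. Moreover, $D_E\otimes F$ is the free pre-Lie algebra on $D_E\otimes G$ \cite[Appendix]{Foissy}.
\item[(F2)] If $\f$ is the free pre-Lie algebra on a space $X$, the left multiplications give an isomorphism of modules $U(\f)\otimes X\to\f$ \cite[Theorem 3.3]{CL}. For $\f=D_E\otimes F$ as in (F1), it follows that $U(\f)\otimes G\to F$ is bijective.
\item[(F3)] A free pre-Lie algebra is free as a Lie algebra \cite{Chapoton,Foissy2002}.
\end{itemize}
We also recall two standard facts on a Lie algebra $\mathfrak l$ and an $\mathfrak l$-module $M$, both graded in positive degrees. The Lie algebra $\mathfrak l$ is free if, and only if, $H_2(\mathfrak l,\K)=0$; it is then free on any graded complement of $[\mathfrak l,\mathfrak l]$. The $U(\mathfrak l)$-module $M$ is free if, and only if, $H_1(\mathfrak l,M)=0$; it is then free on any graded complement of $\mathfrak lM$.

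In the next statement, neither the generators nor the isomorphism are assumed to be homogeneous.

\begin{theorem}\label{free}
For any pre-Lie rule $\Phi$, the following conditions are equivalent.
\begin{enumerate}
\item $\Phi$ is injective.
\item $(\calT,\tl^\Phi)$ is a free multiple pre-Lie algebra.
\item $(\g,\tl^\Phi)$ is a free pre-Lie algebra.
\item The pre-Lie algebras $(\g,\tl^\Phi)$ and $(\g,\tl^{\id})$ are isomorphic.
\end{enumerate}
If they hold, $\calT$ is freely generated by any graded complement $G$ of the span of all the products $x\tl_a^\Phi y$, and $\g$ is freely generated by $D_E\otimes G$.
\end{theorem}

Note that $G_1=D_V$, and that $G_2$ is isomorphic to the cokernel of $\Phi_1$. The proof occupies the next three subsections.

\subsection{The ring of coefficients}

\begin{definition}
The \emph{coefficients} of $\Phi$ are the endomorphisms
\[
r_{f,g}:b\longmapsto(f\otimes\id)\circ\Phi(g\otimes b)
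\]
of $D_V$, for $g\in\g$ and $f\in\g^*$. We denote by $C_n$ the span of the coefficients with $g\in\g_n$, and by $R$ the unital subalgebra of $\End(D_V)$ generated by all the $C_n$.
\end{definition}

Relation \eqref{M} does not by itself say that the coefficients commute. For injective rules, this follows from \eqref{M} and \eqref{C} together.

\begin{lemma}\label{comm}
If $\Phi$ is an injective pre-Lie rule, then $R$ is commutative.
\end{lemma}

\begin{proof}
Let $p\neq q$. By \eqref{M}, the maps $\Phi_{13}$ and $\Phi_{23}$ commute on $\g_p\otimes\g_q\otimes D_V$. Applying linear forms to the first two factors, we see that $C_p$ commutes with $C_q$.

Fix $r\in C_n$ and $b\in D_V$. For $u\in\g$, put
\[
\varepsilon(u)=\Phi(u\otimes rb)-(\id\otimes r)\circ\Phi(u\otimes b).
\]
By the first paragraph, $\varepsilon$ vanishes on $\g_p$ for $p\neq n$. We have to show that it vanishes on $\g_n$. Let $g\in\g_n$, and choose a nonzero $h\in\g_{n+1}$. By \eqref{C},
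\[
\varepsilon([g,h])=(\overline L_g\otimes\id)(\varepsilon(h))-(\overline L_h\otimes\id)(\varepsilon(g)),
\]
so $(\overline L_h\otimes\id)(\varepsilon(g))=0$. It remains to prove that $L_h$ is injective on $\calT_n$.

Let $y\in\calT_n$ be nonzero, and let $y_k$ be its nonzero component of highest fertility $k$. The component of fertility $k+1$ of $L_h(y)$ is $\mu_h(y_k)$. Now $y_k\in S(\g_{<n})\otimes D_V$, and on this space $\mu_h$ is the composition
\[
S(\g_{<n})\otimes D_V\xrightarrow{\ \id\otimes\Phi(h\otimes-)\ }S(\g_{<n})\otimes\g_{n+1}\otimes D_V\longrightarrow S(\g)\otimes D_V.
\]
Both maps are injective, so $L_h(y)\neq0$.
\end{proof}

\subsection{A torsion lemma}

In this subsection, $\Phi$ is an injective pre-Lie rule. We let $R$ act on $\calT=S(\g)\otimes D_V$ through the decoration of the root. This action preserves the degree and the fertility. It commutes with each $\nu_g$, and also with each $\mu_g$ by Lemma~\ref{comm}. We let $R$ act on $\g\otimes\calT$ and on $\Lambda^2\g\otimes\calT$ through the last factor only. The following maps are then $R$-linear:
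\begin{align*}
\partial_1(g\otimes y)&=L_g(y),&
\partial_2(g\wedge h\otimes y)&=g\otimes L_h(y)-h\otimes L_g(y)-[g,h]\otimes y,\\
\kappa_1(g\otimes y)&=\mu_g(y),&
\kappa_2(g\wedge h\otimes y)&=g\otimes\mu_h(y)-h\otimes\mu_g(y).
\end{align*}
The maps $\partial_1$ and $\partial_2$ make sense for any multiple pre-Lie algebra, and \eqref{multi} says that $\partial_1\circ\partial_2=0$.

\begin{lemma}\label{koszul}
Let $z\in\g\otimes\calT$ be nonzero, and let $z'\in\g\otimes\calT^{(k)}$ with $\kappa_1(z')=0$. There exist $r\in R$ and $w\in\Lambda^2\g\otimes\calT^{(k-1)}$ such that $rz\neq0$ and $rz'=\kappa_2(w)$.
\end{lemma}

\begin{example}
The factor $r$ is needed. Take $D_E=\K$ and $D_V=\K[Y]$, and let $\phi$ be the multiplication by $Y$. For linearly independent $g,h\in\g$, the element $z'=g\otimes(h\cdot1)-h\otimes(g\cdot1)$ lies in $\Ker(\kappa_1)$. It is not in $\im(\kappa_2)$, which consists of multiples of $Y$. But $Yz'=\kappa_2(g\wedge h\otimes1)$.
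\end{example}

\begin{proof}
We may assume that $z'=\sum_{j=1}^pg_j\otimes y_j$, with $p\geq1$ and the $g_j$ linearly independent. Choose a finitely generated $R$-submodule $V$ of $D_V$ such that $M=S(\g)\otimes V$ contains all the $y_j$ and $\g\otimes M$ contains $z$. Let $(u_\alpha)$ be a basis of $\g$, and write
\[
\Phi(g_j\otimes b)=\sum_\alpha u_\alpha\otimes r_{\alpha j}b,\qquad r_{\alpha j}\in R.
\]
For $\alpha$ outside a finite set $B$, all the $r_{\alpha j}$ vanish on the chosen generators of $V$. They then vanish on $V$, as $R$ is commutative. We take $|B|\geq p$. Since $\Phi$ is injective, the matrix $Q=(r_{\alpha j})_{\alpha\in B,\,1\leq j\leq p}$ defines an injective map $V^p\to V^B$.

\emph{First step: no nonzero $b\in V$ is annihilated by all the minors of size $p$ of $Q$.} This is McCoy's argument~\cite{McCoy}. Assume that such a $b$ exists. Let $l<p$ be the largest size of a minor which does not annihilate $b$, the empty minor being $1$. Let $I$ be the set of rows of this minor, and let $J=\{j_0<\cdots<j_l\}$ be its set of columns together with one more column. Put
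\[
b_{j_i}=(-1)^i\det\big(Q_{I,J\setminus\{j_i\}}\big)\,b\quad(0\leq i\leq l),\qquad b_j=0\quad(j\notin J).
\]
The vector $(b_j)\in V^p$ is nonzero. For $\alpha\in B$, expansion along a row shows that $\sum_jr_{\alpha j}b_j$ is the product of $b$ by a determinant. This determinant has a repeated row if $\alpha\in I$, and is, up to sign, a minor of size $l+1$ otherwise. So all these sums are zero, which contradicts the injectivity of $Q$.

\emph{Second step: choice of a minor.} Let $\mathfrak a$ be the ideal of $R$ generated by the minors of size $p$. The $R$-module $\g\otimes M$ is a direct sum of copies of $V$. By the first step, none of its nonzero elements is annihilated by $\mathfrak a$, nor therefore by a power of $\mathfrak a$. As there are finitely many minors of size $p$, one of them, say $\Delta$, satisfies $\Delta^Nz\neq0$ for all $N$. Let $B_0$ be its set of rows.

\emph{Third step: localization.} The element $\xi_j=\sum_{\alpha\in B}u_\alpha\otimes r_{\alpha j}$ of $S(\g)\otimes R$ acts on $M$ as $\mu_{g_j}$. The elements $\xi_1,\ldots,\xi_p$ and the $u_\alpha$ with $\alpha\notin B_0$ form a basis of the $R[\Delta^{-1}]$-module $\g\otimes R[\Delta^{-1}]$. After this linear change of variables,
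\[
M[\Delta^{-1}]=\K[\xi_1,\ldots,\xi_p]\otimes\K[u_\alpha\mid\alpha\notin B_0]\otimes V[\Delta^{-1}].
\]
By hypothesis, $\sum_j\xi_jy_j=0$. The exactness of the Koszul complex of a polynomial ring gives $y_i=\sum_j\xi_jw'_{ij}$ in $M[\Delta^{-1}]$, with $w'_{ij}=-w'_{ji}$ of fertility $k-1$. Multiplying by a large enough power of $\Delta$, we obtain equalities in $M$:
\[
\Delta^Ny_i=\sum_{j=1}^p\mu_{g_j}(w_{ij}),\qquad w_{ij}=-w_{ji}\in M\cap\calT^{(k-1)}.
\]
We take $r=\Delta^N$ and $w=\sum_{i<j}g_i\wedge g_j\otimes w_{ij}$.
\end{proof}

\begin{lemma}\label{torsion}
Let $z,z'\in\g\otimes\calT$, with $z\neq0$ and $\partial_1(z')=0$. There exists $r\in R$ such that $rz\neq0$ and $rz'\in\im(\partial_2)$.
\end{lemma}

\begin{proof}
Let $k\geq-1$ be such that $z'\in\g\otimes\bigoplus_{j\leq k}\calT^{(j)}$. We use induction on $k$, for all $z$ at once. If $k=-1$, then $z'=0$ and we take $r=1$. Otherwise, let $z'_k$ be the component of $z'$ in $\g\otimes\calT^{(k)}$. The component of fertility $k+1$ of $\partial_1(z')$ is $\kappa_1(z'_k)$, which is therefore zero. Lemma~\ref{koszul} gives $r_1$ and $w$ with $r_1z\neq0$ and $r_1z'_k=\kappa_2(w)$. As $\partial_2(w)-\kappa_2(w)\in\g\otimes\calT^{(k-1)}$, the element $z''=r_1z'-\partial_2(w)$ involves only fertilities at most $k-1$. Moreover, $\partial_1(z'')=0$. The induction hypothesis for $(r_1z,z'')$ gives $r_2$ with $r_2r_1z\neq0$ and $r_2z''\in\im(\partial_2)$. We take $r=r_2r_1$.
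\end{proof}

\subsection{Proof of the freeness theorem}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $G$ be a graded complement of $\im(\partial_1)$ in $\calT$.

$1\Longrightarrow2$. Let $F$ be the free multiple pre-Lie algebra on $G$, with the grading induced by that of $G$, and let $\f=D_E\otimes F$. The inclusion of $G$ extends to a homogeneous morphism $\pi:F\to\calT$. We put $\overline\pi=\id\otimes\pi:\f\to\g$. By (F1) and (F3), $\f$ is the free Lie algebra on a graded subspace $W$, so $U(\f)$ is the tensor algebra of $W$. By (F2),
\begin{equation}\label{decomp}
F=G\oplus\partial_1(\f\otimes F),\qquad
\partial_1:W\otimes F\longrightarrow\partial_1(\f\otimes F)\ \text{ is bijective}.
\end{equation}
As $\partial_1\circ\partial_2=0$, it follows that
\begin{equation}\label{inter}
(W\otimes F)\cap\partial_2(\Lambda^2\f\otimes F)=0.
\end{equation}

Let $n\geq1$, and assume that $\pi$ is bijective in all degrees smaller than $n$. All degrees being positive, $\pi$ induces bijections
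\[
(\f\otimes F)_n\longrightarrow(\g\otimes\calT)_n,\qquad
(\Lambda^2\f\otimes F)_n\longrightarrow(\Lambda^2\g\otimes\calT)_n,
\]
compatible with $\partial_1$ and $\partial_2$. The first one sends $(W\otimes F)_n$ onto
\[
Z=\bigoplus_{i=1}^{n-1}\overline\pi(W_i)\otimes\calT_{n-i}.
\]
By \eqref{decomp}, $\calT_n=G_n\oplus\partial_1(Z)$, and $\pi$ is bijective in degree $n$ as soon as $\partial_1$ is injective on $Z$. By \eqref{inter}, $Z\cap\im(\partial_2)=0$. Moreover, $Z$ is stable under $R$, which acts only on the second factor.

Suppose that $z\in Z$ is nonzero and $\partial_1(z)=0$. Lemma~\ref{torsion}, with $z'=z$, gives a nonzero element $rz$ of $Z\cap\im(\partial_2)$. This is a contradiction. By induction, $\pi$ is an isomorphism.

$2\Longrightarrow3$. This is (F1), which also gives the statement on $D_E\otimes G$.

$3\Longrightarrow1$. By (F2), $\g=D_E\otimes\calT$ is a free $U(\g)$-module for the left multiplications. Hence $D_E\otimes H_1(\g,\calT)=0$, so $H_1(\g,\calT)=0$, and the map $U(\g)\otimes G\to\calT$ is bijective. Its restriction to the subspace $\g\otimes D_V$ is $\Phi$, which is therefore injective.

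$4\Longrightarrow3$. This is again (F1).

$1\Longrightarrow4$. The two pre-Lie algebras are free on $D_E\otimes G$ and on $D_E\otimes D_V$, so we compare the dimensions of these spaces. If $D_E\otimes D_V$ is finite-dimensional, each $\Phi_n$ is bijective, and $G=D_V$ by Lemma~\ref{gen}. Otherwise, $\g$ has the same infinite dimension as $D_E\otimes D_V$, and $D_E\otimes D_V\subseteq D_E\otimes G\subseteq\g$.
\end{proof}

\subsection{Generators and the underlying Lie algebra}

For a formal series $f(z,q)$ divisible by $z$, we put $\Exp(f)=\exp\big(\sum_{k\geq1}f(z^k,q^k)/k\big)$.

\begin{proposition}\label{series}
Assume that $D_E$ and $D_V$ are graded by a weight in $\N$, with finite-dimensional components and with Hilbert series $f_E(q)$ and $f_V(q)$. Let $\Phi$ be an injective pre-Lie rule which raises the total weight by a fixed $\sigma\in\N$. Then $G$ can be chosen graded by the degree and the weight. If $z$ counts the degree, the Hilbert series of $\calT$ and $G$ satisfy
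\[
f_\calT=zf_V\Exp(f_Ef_\calT),\qquad f_G=zf_V\Exp\big((1-q^\sigma)f_Ef_\calT\big).
\]
\end{proposition}

\begin{proof}
The first formula comes from $\calT=S(\g)\otimes D_V$. After adding $\sigma$ to the weights of $\g$, it becomes a bigraded Lie algebra, and $\calT$ a bigraded module. By Theorem~\ref{free} and (F2), $\calT\simeq U(\g)\otimes G$. The Poincar\'e--Birkhoff--Witt theorem gives $f_\calT=f_G\Exp(q^\sigma f_Ef_\calT)$.
\end{proof}

For the products of~\cite{Foissy}, the Lie bracket alone detects injectivity. Recall that $U(\g)$ is isomorphic to the Guin--Oudom algebra of $\g$, see~\cite{OG}.

\begin{corollary}\label{liefree}
Let $\phi\in\End(D_E\otimes D_V)$ be tree-compatible. The following conditions are equivalent.
\begin{enumerate}
\item $\phi$ is injective.
\item $(\calT,\tl^\phi)$ is a free multiple pre-Lie algebra.
\item $(\g,\tl^\phi)$ is a free pre-Lie algebra.
\item $\g$ is a free Lie algebra.
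\item $U(\g)$ is a free associative algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Up to the order of the factors, $\Phi=\id_\calT\otimes\phi$, so Theorem~\ref{free} gives the equivalence of the first three conditions. By (F3), $3\Longrightarrow4$, and clearly $4\Longrightarrow5$. A free associative algebra has global dimension at most one, so 5 gives $H_2(\g,\K)=0$, hence 4.

$4\Longrightarrow1$. Suppose that $\Ker(\phi)$ contains two linearly independent elements $\xi=\sum_ia_i\otimes b_i$ and $\xi'=\sum_ja'_j\otimes b'_j$. Put
\[
\omega=\sum_{i,j}(a_i\otimes b'_j)\wedge(a'_j\otimes b_i)\in\Lambda^2\g_1.
\]
If we view $\omega$ in $\g_1\otimes\g_1$ and exchange the two factors $D_V$, we obtain $\xi\otimes\xi'-\xi'\otimes\xi$. So $\omega\neq0$. The product $(a\otimes c)\tl^\phi(a'\otimes b)$ depends on $a\otimes b$ only through $\phi(a\otimes b)$, so the bracket sends $\omega$ to zero. As $\Lambda^3\g$ is zero in degree two, $H_2(\g,\K)\neq0$, a contradiction.

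Suppose now that $\Ker(\phi)$ is a line, spanned by $\xi=\sum_ia_i\otimes b_i$, where both families $(a_i)$ and $(b_i)$ are linearly independent. Tree-compatibility means that $\id\otimes r$ commutes with $\phi$ for every coefficient $r$. So $\id\otimes r$ multiplies $\xi$ by a scalar, and $r$ multiplies every $b_i$ by this same scalar. Hence $\phi(a\otimes b_i)=\theta(a)\otimes b_i$, where $\theta(a)\in D_E$ does not depend on $i$. From $\phi(\xi)=0$, we get $\theta(a_1)=0$, that is, $\phi(a_1\otimes b_1)=0$. Then $g=a_1\otimes b_1$ and $h=a_1\otimes(g\cdot b_1)$ satisfy $g\tl^\phi h=h\tl^\phi g=0$. They are linearly independent and they commute, which is impossible in a free Lie algebra.
\end{proof}

\subsection{Parametrization in finite dimension}

Here $D_E$ and $D_V$ are finite-dimensional. We put $d_n=\dim\g_n$, and we define integers $w_n$ by
\[
1-\sum_{n\geq1}w_nz^n=\prod_{n\geq1}(1-z^n)^{d_n}.
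\]
By (F1), (F3) and the Poincar\'e--Birkhoff--Witt theorem, the Lie algebra of $(\g,\tl^{\id})$ is free, with $w_n$ generators in degree $n$.

\begin{definition}
Let $A$ be a commutative unital subalgebra of $\End(D_V)$. A sequence $(\Phi_1,\ldots,\Phi_n)$, with $\Phi_j\in\End(\g_j)\otimes A$, is an \emph{$A$-rule of order $n$} if \eqref{C} holds whenever $g\in\g_p$, $h\in\g_q$ and $p+q\leq n$.
\end{definition}

\begin{theorem}\label{param}
Let $n\geq1$, and let $(\Phi_1,\ldots,\Phi_{n-1})$ be an $A$-rule of order $n-1$ whose terms are bijective.
\begin{enumerate}
\item The maps $\Phi_n$ which extend it to an $A$-rule of order $n$ form a nonempty affine space of dimension $w_nd_n\dim A$.
\item The bijective ones form a nonempty Zariski open subset of this space.
\end{enumerate}
The rules obtained by choosing $A$, and then a bijective $\Phi_n$ at each step, are exactly the grafting rules for which $\calT$ is a free multiple pre-Lie algebra.
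\end{theorem}

\begin{proof}
Let $\h=\g/\g_{>n}$. We begin with an observation.
\begin{itemize}
\item[$(*)$] Let $\h$ be given any homogeneous pre-Lie product for which it is generated by $\g_1$. Then its Lie algebra is the truncation at degree $n$ of a free Lie algebra with $w_j$ generators in each degree $j$.
\end{itemize}
Indeed, by (F1), this pre-Lie algebra is a quotient of the truncation of $(\g,\tl^{\id})$, and both have the same finite dimension.

1. The product $\tl$ induced on $\h$ depends only on $\Phi_1,\ldots,\Phi_{n-1}$. Relation \eqref{M} holds because $A$ is commutative. By \eqref{omega}, $\Omega(g,h)=0$ when the degrees of $g$ and $h$ add up to at most $n-1$. So $\h$ is pre-Lie, and $(*)$ applies by Lemma~\ref{gen}. Let $W$ be a graded space of Lie generators of $\h$ given by $(*)$.

We view $(\Phi_1,\ldots,\Phi_n)$ as a homogeneous map $\lambda:\h\to\h\otimes A$. With $\h$ acting on the first factor of $\h\otimes A$, relation \eqref{C} becomes
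\[
\lambda([g,h])=g\tl\lambda(h)-h\tl\lambda(g),
\]
which says that $\lambda$ is a $1$-cocycle. A $1$-cocycle of a free Lie algebra is determined by its values on the generators, and these values are arbitrary. If they are homogeneous, so is the cocycle, which then vanishes in degrees greater than $n$. So the homogeneous cocycles on $\h$ correspond bijectively to the homogeneous linear maps $W\to\h\otimes A$. Prescribing $\Phi_1,\ldots,\Phi_{n-1}$ amounts to prescribing this map on $W_{<n}$. The extensions therefore form an affine space isomorphic to $\Hom(W_n,\g_n\otimes A)$.

2. As $\K$ is infinite, it is enough to show that $\det\Phi_n$ is a nonzero polynomial on this affine space. For this we may assume that $\K$ is algebraically closed. In a suitable basis of $D_V$, the elements of $A$ are triangular, and each diagonal entry is a character $\chi$ of $A$. Then $\det\Phi_j$ is the product, over the diagonal entries, of the determinants of $\lambda_\chi=(\id\otimes\chi)\circ\lambda$ on $\g_j$. We show that, for $j=n$, each factor is a nonzero polynomial.

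The cocycle $\lambda_\chi:\h\to\h$ is bijective in degrees smaller than $n$. Following the classical passage from bijective cocycles to pre-Lie products (see~\cite{Bai}), we put $u*u'=\lambda_\chi^{-1}(u)\tl u'$ if $u$ has degree smaller than $n$, and $u*u'=0$ if $u$ has degree $n$. For all $g,h,u'\in\h$,
\[
\lambda_\chi(g)*u'=g\tl u',\qquad[\lambda_\chi(g),\lambda_\chi(h)]_*=\lambda_\chi([g,h]).
\]
Hence $*$ is pre-Lie. Its products span the same space as those of $\tl$, so $(*)$ applies to it. The components of degree $n$ of $[\h,\h]$ and of $[\h,\h]_*$ thus both have dimension $d_n-w_n$. As $\lambda_\chi$ sends the first onto the second, it is injective on $[\h,\h]_n$, where it does not depend on the extension. Finally, $\g_n=[\h,\h]_n\oplus W_n$ and, since $\chi(1)=1$, the restriction of $\lambda_\chi$ to $W_n$ can be any linear map $W_n\to\g_n$. So $\lambda_\chi$ is bijective for some extension.

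For the last statement, a rule obtained in this way is bijective and satisfies \eqref{M} and \eqref{C}. It gives a free algebra by Theorems~\ref{main} and~\ref{free}. Conversely, a rule giving a free algebra is injective by Theorem~\ref{free}, hence bijective, and we can take $A=R$ by Lemma~\ref{comm}.
\end{proof}

\section{Examples}\label{s4}

\subsection{Examples from stochastic PDEs}\label{spde}

Let $D_E$ and $D_V$ both have basis $\N^{d+1}$. We identify $a\in D_E$ with $X^a$ and $b\in D_V$ with $Y^b/b!$, where $X$ and $Y$ are families of $d+1$ variables. With a third family $Z$ for the target of an edge,
\[
D_V\otimes D_E\otimes D_V=\K[Z,X,Y].
\]

\begin{proposition}\label{poly}
For any $P\in\K[Z,X,Y]$, the multiplication by $P$ defines a pre-Lie edge rule. The algebra $\calT$ is free if, and only if, $P\neq0$. It is generated by the trees with one vertex if, and only if, $P$ is a nonzero constant.
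\end{proposition}

\begin{proof}
Each $\psi_e$ is a multiplication in the polynomial ring $D(T)$, so Theorem~\ref{edge} applies. The rule is injective exactly when $P\neq0$, and we use Theorem~\ref{free}. The last point follows from $G_2\simeq\K[Z,X,Y]/(P)$ and Lemma~\ref{gen}.
\end{proof}

\begin{example}
For $\lambda\in\K^{d+1}$, Foissy considers the map
\[
\phi^\lambda(a\otimes b)=\sum_{l\leq\min(a,b)}\lambda^l\binom bl(a-l)\otimes(b-l),
\]
which for $\lambda=(1,\ldots,1)$ is the one used for stochastic PDEs. He notes in~\cite[Section 4.1]{Foissy} that its transpose is an infinite sum. The truncations of this sum are the maps
\[
a\otimes b\longmapsto\sum_{|l|\leq N}\lambda^l\binom{b+l}{l}(a+l)\otimes(b+l),
\]
that is, the multiplications by $\sum_{k\leq N}\frac1{k!}\big(\sum_j\lambda_jX_jY_j\big)^k$. For $N\geq1$ and $\lambda\neq0$, they are not bijective. By Proposition~\ref{poly}, they all give free multiple pre-Lie algebras.

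The same holds for the map $a\otimes b\mapsto(b+1)\,(a+1)\otimes(b+1)$ when $d=0$, which is the multiplication by $XY$ and is denoted by $d^{(0)}$ in~\cite{Foissy}. Here Proposition~\ref{series} applies with $\sigma=2$, and shows that there are generators in every degree:
\[
f_G=\frac z{1-q}\Exp\big((1+q)f_\calT\big)=\frac z{1-q}+\frac{1+q}{(1-q)^2}z^2+\cdots.
\]
\end{example}

\begin{example}
In the presence of noise, the map $\overline\phi^\lambda$ of~\cite[Section 4.2]{Foissy} sends $a\otimes\star$ to zero, where $\star$ is the additional decoration of the vertices. By Corollary~\ref{liefree}, the corresponding algebras $\calT$ and $\g$ are not free on any space of generators. The same is true of the Lie algebra $\g$ and of its Guin--Oudom algebra.
\end{example}

\begin{remark}
If $\psi$ extends to a bijective map $\psi'$ on larger spaces of decorations, still satisfying the relations of Theorem~\ref{edge}, then the freeness of $\g$ can also be deduced from the bijective case and from~\cite{DU}. Such an extension need not exist. Take $d=0$ and $P=Z-Y$, and suppose that $\psi'$ exists, with vertices decorated by $D'_V$. Some coefficient $r$ of $\psi'$ extends the multiplication by $Y$. By the relations for $\ell_3$ and $c_3$, the map $\psi'$ commutes with $\rho=r\otimes\id\otimes\id-\id\otimes\id\otimes r$. As $\psi'$ and $\rho$ agree on $1\otimes1\otimes1$, applying $\psi'^{-1}$ shows that this element lies in $\im(\rho)$. Hence $1\otimes1=0$ in $D'_V\otimes_{\K[Y]}D'_V$, where $Y$ acts as $r$. This is false after extending the scalars to $\K(Y)$, as $1$ is not a torsion element.
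\end{remark}

\subsection{An example without decorations}

Let $D_E=D_V=\K$. A grafting rule is then a homogeneous endomorphism $\Phi$ of the space of rooted trees, and $x\tl^\Phi y=\Phi(x)\tl^{\id}y$. The edge rules are the scalar ones. For $n=1,\ldots,5$, we have $d_n=1,1,2,4,9$ and $w_n=1,1,1,2,3$. By Theorem~\ref{param}, the bijective pre-Lie rules depend on $1,1,2,8,27$ parameters in these degrees.

For instance, take $\Phi(\ell_1)=\ell_1$ and $\Phi(\ell_2)=\alpha\ell_2$, with $\alpha\neq0$. Then $[\ell_1,\ell_2]=c_3+(1-\alpha)\ell_3$, and the only condition in degree three is
\[
\Phi\big(c_3+(1-\alpha)\ell_3\big)=\alpha c_3.
\]
The image of $\ell_3$ can be any element of $\calT_3$ outside $\K c_3$, and each choice extends to a bijective pre-Lie rule. If $\alpha\neq1$, none of these rules is diagonal in the basis $(c_3,\ell_3)$: all of them change the shape of a grafted tree.

\end{document}
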